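\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Small Locally $3$-Colorable Graphs\\ With Large Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

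\begin{abstract}
We prove that for all $\ell\geq r\geq 3$ there is a graph with at most
$(\ell\log r/r)^{O(r)}$ vertices that is not $\ell$-colorable, although each of
its balls of radius $r$ is $3$-colorable. For $\ell\geq r\log r$ this matches a
lower bound of Bogdanov up to the constant in the exponent. In the case $\ell=r$,
which Alon and Ben-Eliezer raised as an open problem, it reduces the number of
vertices from $r^{O(r)}$ to $(\log r)^{O(r)}$; at least $2^{\Omega(r)}$ are
needed. No argument based on the independence ratio can give such a bound. Our
graphs come from circle bundles over arithmetic quotients of products of complex
hyperbolic spaces, and their chromatic number is bounded by a curvature integral.
\end{abstract}

\section{Introduction}

\subsection{Notation and Definitions}

All graphs are finite and simple, $\chi(G)$ is the chromatic number of $G$, and
logarithms are natural. The \emph{$r$-ball} around a vertex $v$ is the subgraph
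induced by the vertices that can be reached from $v$ in at most $r$ steps. We use
the notation of \cite{AB,B14}.

\begin{definition}
Let $\ell\geq c\geq 2$ and $r\geq 1$ be integers. Then $f_c(\ell,r)+1$ is the
smallest number of vertices of a graph $G$ with $\chi(G)>\ell$ all of whose
$r$-balls are $c$-colorable. The largest chromatic number of an $n$-vertex graph
all of whose $r$-balls are $c$-colorable is denoted by $M_{c,r}(n)$.
\end{definition}

The function $f_c(\ell,r)$ is non-increasing in $c$, so an upper bound for $c=3$
holds for every $c\geq 3$.

We write $\ii=\sqrt{-1}$. For a complex matrix $g$, its conjugate transpose is
$g^*$ and its operator norm is $\|g\|$. On a Riemannian manifold, $|\alpha|$ is
the pointwise norm of the differential form $\alpha$. For a form of top degree
this is its absolute value on an orthonormal basis.

\subsection{Background and our contribution}

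Fix $c\geq 3$. The order of $\log f_c(\ell,r)$ is known when one of the parameters
$\ell,r$ is much larger than the other. When they are close, the known
constructions are far from the lower bounds. Alon and Ben-Eliezer
\cite[Section 8]{AB} asked in particular about the behavior of $f_c(r,r)$.

\subsubsection*{Known upper bounds for $f_c(\ell,r)$}

Erd\H{o}s's graphs of large girth and large chromatic number \cite{E59} give
$f_2(\ell,r)\leq \ell^{O(r)}$. By analyzing the balls of a random graph, Alon and
Ben-Eliezer \cite{AB} proved that
\[
f_3(\ell,r)<(10\ell\log\ell)^{r+1}
\]
for large $\ell$, with $r$ fixed or at most a small constant times $\ell$. A
topological construction of Bogdanov \cite{B13} gives
$f_c(\ell,r)\leq (2r)^{O(\ell)}$. On the diagonal $\ell=r$, each of these approaches
yields $r^{O(r)}$.

The random constructions bound $\chi(G)$ from below by showing that there is no
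large independent set, and this method cannot do better. Indeed, let $G$ have $n$
vertices and $c$-colorable $r$-balls. Around any vertex there is a $j$-ball, with
$0\leq j\leq r$, such that the $(j+1)$-ball is larger by a factor of at most
$n^{1/(r+1)}$. Keep the largest color class of the $j$-ball, delete the
$(j+1)$-ball and repeat. This produces an independent set of size at least
$n^{1-1/(r+1)}/c$. So the independence ratio can show that $\chi(G)>\ell$ only if
$n>(\ell/c)^{r+1}$.

\subsubsection*{Known lower bounds for $f_c(\ell,r)$}

Kierstead, Szemer\'edi and Trotter \cite{KST} proved that
$f_c(k(c-1)+1,r)\geq\lfloor r/(2k)\rfloor^k$. Taking $k=\lfloor r/(4c)\rfloor$
gives $f_c(r,r)\geq 2^{\Omega(r)}$. Extending his work with Berlov on the case
$c=2$ \cite{BB}, Bogdanov \cite{B14} proved that
\begin{equation}\label{eq:bogdanov}
f_c(\ell,r)\geq\left(\frac{\ell/c+r/2}{r+1}\right)^{r+1}.
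\end{equation}
Ball growing arguments of this kind also underlie the graph decompositions of
Linial and Saks \cite{LS}. See \cite{CR} for the role of $f_c(\ell,r)$ in
distributed coloring.

\subsubsection*{The main contribution}

The base in \eqref{eq:bogdanov} is about $\ell/r$, while random graphs give a base
of about $\ell$. We show that the saving of a factor $r$ in the base can
essentially be realized, already with three local colors.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for all integers $\ell\geq r\geq 3$,
\[
f_3(\ell,r)<\left(\frac{\ell\log r}{r}\right)^{Cr}.
\]
\end{thm}

Together with the lower bounds above, this gives the following.

\begin{cor}\label{cor:main}
Fix $c\geq 3$ and $\epsilon>0$, and let $r$ be sufficiently large. Then
\begin{equation}\label{eq:diagonal}
2^{\Omega(r)}\leq f_c(r,r)\leq(\log r)^{O(r)},
\end{equation}
and uniformly for all $\ell\geq r(\log r)^{\epsilon}$,
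\begin{equation}\label{eq:theta}
f_c(\ell,r)=(\ell/r)^{\Theta(r)}.
\end{equation}
\end{cor}

In terms of the number of vertices, if $n$ is large and
$3\leq r\leq \log n/(2C\log\log\log n)$, then
\[
r\,n^{1/(2Cr)}\leq M_{c,r}(n)\leq\big\lceil c(r+1)\,n^{1/(r+1)}\big\rceil .
\]
The left inequality is Theorem \ref{thm:main} with
$\ell=\lfloor rn^{1/(2Cr)}\rfloor$, since $\log r\leq n^{1/(2Cr)}$ in this range.
The right one is \eqref{eq:bogdanov}. In particular, an $n$-vertex graph can have
chromatic number at least $\log n$ while all its balls of radius
$\Omega(\log n/\log\log\log n)$ are $3$-colorable.

The diagonal problem is not completely settled. The bounds \eqref{eq:diagonal}
determine $\log f_c(r,r)$ up to a factor $O(\log\log r)$, where the previous gap
was a factor of order $\log r$. Our method does not apply to $c=2$.

\subsubsection*{The method and its sources}

As in the Borsuk graph of Erd\H{o}s and Hajnal \cite{EH}, two points are adjacent
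if they are nearly antipodal. Here the points lie in a circle bundle, and
antipodes are taken in the fibers. Over a large ball the bundle has a slowly
varying angle coordinate, and this gives a $3$-coloring. The geometric fact behind
this is that the K\"ahler form of complex hyperbolic space has a bounded
primitive, a property studied by Gromov \cite{G91}.

A proper coloring of the whole graph gives a cover of the base by open sets on
which the curvature form is exact. The classical cup product argument (see
\cite{Sch}) shows that the number of sets is at least half the dimension. An
estimate on the derivatives of a partition of unity, in the spirit of Gromov's
smoothing inequality \cite{G82}, gives another lower bound, which is exponential
in the strength of the curvature. The main step of the proof shows that these two
bounds essentially \emph{multiply}.

The base must also be small. The use of congruence subgroups to avoid short loops
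is familiar from \cite{LPS,BS}. Unitary groups of division algebras are a standard
source of compact ball quotients (see \cite{PY}), and unit groups of division
algebras over fields of growing degree were used by Maire and Page \cite{MP} to
construct codes. Our bound on the size is a quantitative form of Hey's compactness
argument (see \cite{Vo}).

\subsection{Paper Structure}

\begin{itemize}
\item Section \ref{sec:bundle} describes the circle bundle, associates graphs with
its compact quotients, and shows that their $r$-balls are $3$-colorable.
\item Section \ref{sec:chi} bounds the chromatic number of these graphs from below.
\item Section \ref{sec:quotient} constructs quotients that give graphs with few
vertices. It is independent of Section \ref{sec:chi}.
\item Section \ref{sec:proof} chooses the parameters and proves Theorem
\ref{thm:main}.
\item Section \ref{sec:final} discusses an extension and the remaining problems.
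\end{itemize}

\section{A Circle Bundle And Its Graphs}\label{sec:bundle}

In this section and the next, $m\geq 3$ and $s\geq 1$ are integers and
$D=(m-1)s$. Eventually $m$ will be of order $\log(\ell\log r/r)$, and $s$ will
equal $r$ up to a factor polylogarithmic in $r$.

\subsection{The bundle}

Let $J=\diag(1,-1,\ldots,-1)$ be the matrix of the Hermitian form
\[
\langle z,w\rangle=z_0\overline{w_0}-z_1\overline{w_1}-\cdots
-z_{m-1}\overline{w_{m-1}}
\]
on $\CC^m$. Put $g^\dagger=Jg^*J$, and let $U=\{g: g^\dagger g=1\}$ be the group
preserving this form. It acts transitively on $Q=\{z:\langle z,z\rangle=1\}$.
Write $e_0=(1,0,\ldots,0)$.

The quotient $\BB$ of $Q$ by the scalars of modulus one is complex hyperbolic
space. We recall some standard facts about it \cite{Go}. The tangent space of $Q$
at $z$ is $\RR\ii z\oplus z^\perp$. The tangent space of $\BB$ at $[z]$ is
identified with $z^\perp$, with the norm $|\xi|^2=-\langle\xi,\xi\rangle$. This
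metric is complete and $U$-invariant, and
$\cosh\dist([z],[w])=|\langle z,w\rangle|$. If $g\in U$ moves $[e_0]$ a distance
$\rho$, then by the Cartan decomposition the singular values of $g$ are
\begin{equation}\label{eq:singular}
e^{\rho},1,\ldots,1,e^{-\rho}.
\end{equation}

Let $X=\BB^s$, a manifold of real dimension $2D$, with the rescaled product metric
\[
|(\xi_1,\ldots,\xi_s)|^2=s\sum_{j=1}^s|\xi_j|^2 .
\]
By the Cauchy--Schwarz inequality, $|\xi|\geq\sum_j|\xi_j|$. Hence the distance in
$X$ is at least the sum of the distances in the $s$ coordinates.

Let $P$ be the quotient of $Q^s$ by the group of tuples $(\zeta_1,\ldots,\zeta_s)$
of scalars of modulus one with $\prod_j\zeta_j=1$. The projection $\pi:P\to X$ is
a circle bundle. Let $R_\tau:P\to P$ be the \emph{rotation} that multiplies the
first coordinate by $e^{\ii\tau}$. The image of $y\in P$ under the rotation by half
a turn is its \emph{antipode}, written $-y$. The group $\cU=U^s$ acts transitively
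on $P$, commutes with rotations, and acts on $X$ by isometries. For a point
represented by $(z^1,\ldots,z^s)\in Q^s$ put
\[
t=\sum_{j=1}^s\arg z^j_0\in\RR/2\pi\ZZ,\qquad
\vartheta=\sum_{j=1}^s\im\langle dz^j,z^j\rangle .
\]
Both the function $t$ and the $1$-form $\vartheta$ are well defined on $P$, and
$(\pi,t)$ identifies $P$ with $X\times\RR/2\pi\ZZ$. The form $\vartheta$ is
invariant under $\cU$ and under rotations, and equals $1$ on the vector field that
generates the rotations. Give $P$ the Riemannian metric
\[
|\xi|^2=\vartheta(\xi)^2+|\pi_*\xi|^2 .
\]
Then $\cU$ and the rotations act by isometries, and $\pi$ does not increase
distances. Let $y_0\in P$ be the point represented by $(e_0,\ldots,e_0)$.

\begin{lem}\label{lem:geometry}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $t:P\to\RR/2\pi\ZZ$ is $\sqrt2$-Lipschitz.
\item We have $d\vartheta=\pi^*\omega$, where $\omega$ is a closed
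$\cU$-invariant $2$-form on $X$ satisfying $|\omega^D|\geq(m/3)^D$ everywhere.
\item If $g\in\cU$ and $\|g_j-1\|\leq\epsilon\leq 1/2$ for all $j$, then
$\dist(y_0,gy_0)\leq 4s\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
On $Q$, the form $\im\langle dz,z\rangle-d\arg z_0$ is invariant under scalars and
vanishes on $\ii z$. It is therefore the pullback of a $1$-form $a_0$ on $\BB$. For
a unit vector $\xi\in z^\perp$ we have $a_0(\xi)=-\im(\xi_0/z_0)$. The vector
$e=e_0-\langle e_0,z\rangle z$ lies in $z^\perp$ and has $|e|^2=|z_0|^2-1$. Hence
$|\xi_0|=|\langle\xi,e\rangle|\leq|z_0|$, and so $|a_0|\leq 1$. Summing over the
coordinates gives
\[
\vartheta=dt+\pi^*a,\qquad |a(\xi)|\leq\sum_j|\xi_j|\leq|\xi| ,
\]
for a $1$-form $a$ on $X$. This proves (i).

Put $\omega=da$. It is invariant because $\vartheta$ is. In one factor, write
$z_k=u_k+\ii v_k$. At $e_0$ we have $du_0=0$ on $Q$, so the differential of
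$\im\langle dz,z\rangle$ is $-2\sum_{k\geq1}du_k\wedge dv_k$. The forms $du_k,dv_k$
with $k\geq1$ are an orthonormal coframe of $\BB$ at $[e_0]$. Taking into account
the rescaling by $s$ and the invariance of $\omega$, we get
\[
|\omega^D|=D!\left(\frac2s\right)^D\geq\left(\frac{2D}{es}\right)^D
=\left(\frac{2(m-1)}{e}\right)^D\geq\left(\frac m3\right)^D ,
\]
which is (ii).

For (iii), the vector $z=g_je_0$ is within Euclidean distance $\epsilon$ of $e_0$.
Thus $|\arg z_0|\leq2\epsilon$ and
$\sinh\dist([e_0],[z])=(\sum_{k\geq1}|z_k|^2)^{1/2}\leq\epsilon$. So $\pi(y_0)$ and
$\pi(gy_0)$ are joined by a path of length at most $s\epsilon$. Its lift with $t=0$
has length at most $\sqrt2s\epsilon$, and a further rotation by an angle of at most
$2s\epsilon$ reaches $gy_0$.
\end{proof}

\subsection{Graphs from quotients}

\begin{definition}
Let $\Gamma$ be a subgroup of $\cU$ and let $V$ be a finite subset of
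$\Gamma\backslash P$. For an integer $r\geq1$, the pair $(\Gamma,V)$ is
\emph{$r$-admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item $\dist(x,gx)\geq2r$ for all $x\in X$ and all $g\in\Gamma\setminus\{1\}$;
\item every point of $\Gamma\backslash P$ is within distance $1/25$ of $V$.
\end{enumerate}
\end{definition}

By (A1), the quotients $M=\Gamma\backslash X$ and $E=\Gamma\backslash P$ are
complete Riemannian manifolds and $E\to M$ is a circle bundle. The distance between
two points of a quotient is the smallest distance between their lifts. By (A2),
both quotients are compact. The rotations and the forms $\vartheta,\omega$ descend
to them, and $\omega^D$ orients $M$.

Define the graph $G(\Gamma,V)$ on the vertex set $V$ by joining $u$ and $v$ whenever
\[
\dist(u,-v)<1/2 .
\]

\begin{prop}\label{prop:local}
If $(\Gamma,V)$ is $r$-admissible, then $G(\Gamma,V)$ has no loops and each of its
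$r$-balls is $3$-colorable.
\end{prop}

\begin{proof}
The projections of adjacent vertices to $M$ are at distance less than $1/2$. Fix an
$r$-ball and a lift $x\in X$ of the projection of its center. Every vertex $u$ of
the ball has a lift $\tilde u\in P$ with $\dist(\pi\tilde u,x)\leq r/2$.

Let $u,v$ be adjacent vertices of the ball, possibly equal. Some $g\in\Gamma$
satisfies $\dist(\tilde u,-g\tilde v)<1/2$. Then
$\dist(\pi\tilde v,g\pi\tilde v)<r+1/2<2r$, so $g=1$ by (A1). By Lemma
\ref{lem:geometry}(i), the distance between $t(\tilde u)$ and $t(\tilde v)$ on the
circle is at least $\pi-\sqrt2/2>2\pi/3$. In particular $u\neq v$. Split the circle
into three arcs of length $2\pi/3$, and color each $u$ by the arc that contains
$t(\tilde u)$. This coloring is proper.
\end{proof}

\section{Lower Bound For The Chromatic Number}\label{sec:chi}

\begin{thm}\label{thm:chi}
There is an absolute constant $C_1\geq1$ with the following property. If
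$(\Gamma,V)$ is $r$-admissible and $G(\Gamma,V)$ is $\ell$-colorable, then for
every integer $k$ with $1\leq k\leq D$,
\[
m\leq C_1\,\ell^{k/D}\log(2+\ell/k).
\]
\end{thm}

For large $m$ and $k\leq D/\log\ell$, the theorem says that
$\ell\geq k\,e^{\Omega(m)}$. To prove it we first turn the color classes into
locally defined primitives of $\omega$. We then glue these primitives together in
two different ways.

\subsection{From color classes to primitives}

\begin{lem}\label{lem:primitives}
There is an absolute constant $K\geq1$ such that, under the assumptions of Theorem
\ref{thm:chi}, there are continuous functions $h_1,\ldots,h_L:M\to[0,\infty)$ with
$L\leq K\ell$, and smooth $1$-forms $\alpha_i$ defined on the open sets
$\{h_i>0\}$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item At every point of $M$ some $h_i$ is at least $3$.
\item On $\{h_i>0\}$ the function $h_i$ is smooth, $|dh_i|\leq K$ and
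$d\alpha_i=\omega$.
\item On $\{h_i\geq1\}$ we have $|\alpha_i|\leq K$.
\end{enumerate}
\end{lem}

\begin{proof}
For a nonempty color class $I\subseteq V$ consider the function
\[
y\mapsto\max\{0,\tfrac14-\dist(y,I)\}-\max\{0,\tfrac14-\dist(-y,I)\}
\]
on $E$. It is $2$-Lipschitz and changes sign when $y$ is replaced by $-y$. Since
$I$ is independent, $\dist(I,-I)\geq1/2$. So if $\dist(y,I)\leq1/25$, the second
term vanishes and the value is at least $0.21$.

A Lipschitz function on a Riemannian manifold can be approximated uniformly by
smooth functions, with an arbitrarily small increase in the Lipschitz constant
\cite{AFLR}. Take such an approximation with error at most $0.01$ and pass to its
odd part. This gives a smooth $3$-Lipschitz function $F_I$ with $F_I(-y)=-F_I(y)$.
By (A2), for every $y\in E$ there is a class $I$ with $F_I(y)\geq1/5$.

Take the Fourier coefficients along the fibers,
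\[
\psi_{I,j}(y)=\frac1{2\pi}\int_0^{2\pi}F_I(R_\tau y)e^{-\ii j\tau}\,d\tau
\qquad(j\in\ZZ).
\]
These functions are smooth and $3$-Lipschitz, and
$\psi_{I,j}(R_\tau y)=e^{\ii j\tau}\psi_{I,j}(y)$. Moreover $\psi_{I,0}=0$,
$|\psi_{I,-j}|=|\psi_{I,j}|$ and $F_I=\sum_j\psi_{I,j}$. Parseval's identity gives
$\sum_jj^2|\psi_{I,j}|^2\leq9$. With $j_0=1800$, the Cauchy--Schwarz inequality
yields
\[
\sum_{|j|>j_0}|\psi_{I,j}|\leq3\sqrt{2/j_0}=\frac1{10}.
\]
Hence for every $y$ there are $I$ and $1\leq j\leq j_0$ with
$|\psi_{I,j}(y)|\geq1/(20j_0)$.

For each of the at most $j_0\ell$ pairs $(I,j)$ with $1\leq j\leq j_0$, write
$\psi=\psi_{I,j}$ and put
\[
h=60j_0|\psi|,\qquad\alpha=\vartheta-\frac1j\im\frac{d\psi}{\psi},
\]
where $\alpha$ is defined on $\{\psi\neq0\}$. Both are invariant under rotations,
and $\alpha$ vanishes on vectors tangent to the fibers. So both descend to $M$.
The form $d\psi/\psi$ is closed, and therefore $d\alpha=\omega$. A unit tangent
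vector of $M$ lifts to a unit tangent vector of $E$ on which $\vartheta$ vanishes.
It follows that $|dh|\leq180j_0$ and $|\alpha|\leq3/|\psi|=180j_0/h$. The lemma
holds with $K=180j_0$.
\end{proof}

\subsection{Gluing the primitives}

Call $w=(w_1,\ldots,w_L)$ a \emph{system of weights} if each $w_i$ is a smooth
nonnegative function on $M$ that vanishes on $\{h_i<1\}$, and $\sum_iw_i>0$
everywhere. Given such a system, put
\[
p_i=\frac{w_i}{\sum_jw_j},\qquad
\Omega_w=\omega-d\Big(\sum_ip_i\alpha_i\Big),\qquad
\beta_w=\frac{\sum_i|dw_i|}{\sum_iw_i}.
\]
Each $p_i\alpha_i$ extends by zero to a smooth form on $M$. Thus $\Omega_w$ is
closed and cohomologous to $\omega$. Since $\sum_ip_i\,d\alpha_i=\omega$, we have
\begin{equation}\label{eq:Omega}
\Omega_w=-\sum_idp_i\wedge\alpha_i,\qquad
\sum_i|dp_i|\,|\alpha_i|\leq2K\beta_w .
\end{equation}
At any given point, the sums run over the indices $i$ for which the point lies in
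the support of $w_i$. The inequality follows from Lemma \ref{lem:primitives}(iii)
and the quotient rule.

We choose two systems $u$ and $v$. The $k$-th power of $\Omega_u$ will vanish except
at points where at least $k$ of the $h_i$ are large, and at those points
$\beta_v$ will be small.

\begin{proof}[Proof of Theorem \ref{thm:chi}]
Fix a smooth function $\phi:\RR\to[0,1]$ with $|\phi'|\leq2$ that equals $0$ on
$(-\infty,0]$ and $1$ on $[1,\infty)$. Let $\lambda=\lceil\log(2+L/k)\rceil$ and
\[
u_i=\phi(h_i-2),\qquad v_i=\phi(h_i-1)^{\lambda}.
\]
By Lemma \ref{lem:primitives}(i) we have $\sum_iu_i\geq1$ and $\sum_iv_i\geq1$, so
these are systems of weights. Clearly $\beta_u\leq2KL$. By H\"older's inequality,
\[
\sum_i|dv_i|\leq2K\lambda\sum_i\phi(h_i-1)^{\lambda-1}
\leq2K\lambda\,L^{1/\lambda}\Big(\sum_iv_i\Big)^{1-1/\lambda}.
\]
Let $Z\subseteq M$ be the set of points at which $h_i\geq2$ for at least $k$
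indices $i$. On $Z$ we have $\sum_iv_i\geq k$, and hence
\[
\beta_v\leq2K\lambda(L/k)^{1/\lambda}\leq2eK\lambda\qquad\text{on }Z.
\]

Consider the form $\Phi=\Omega_u^k\wedge\Omega_v^{D-k}$ of top degree. At a point
outside $Z$, formula \eqref{eq:Omega} writes $\Omega_u$ as a sum of fewer than $k$
terms, each of which has square zero. So $\Omega_u^k=0$ and $\Phi=0$ there.

At a point of $Z$, expand $\Phi$ using \eqref{eq:Omega}. By Hadamard's inequality,
the norm of a wedge product of $2D$ covectors is at most the product of their
norms. Therefore
\[
|\Phi|\leq(2K\beta_u)^k(2K\beta_v)^{D-k}
\leq(4K^2L)^k(4eK^2\lambda)^{D-k}\leq L^k(4eK^2\lambda)^D .
\]
The last bound thus holds on all of $M$.

The forms $\Omega_u$ and $\Omega_v$ are cohomologous to $\omega$, and $M$ is a
closed oriented manifold. By Stokes' theorem and Lemma \ref{lem:geometry}(ii),
\[
\int_M\Phi=\int_M\omega^D\geq(m/3)^D\vol(M).
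\]
Comparing the two estimates gives $m\leq12eK^2L^{k/D}\lambda$. Since $L\leq K\ell$
and $k\leq D$, the theorem follows.
\end{proof}

\section{Small Quotients}\label{sec:quotient}

\begin{thm}\label{thm:quotient}
There is an absolute constant $C_2$ with the following property. Let $m\geq3$ be a
power of $3$, let $s\geq1$ be a power of $2$, and let $r\geq1$. Then there is an
$r$-admissible pair $(\Gamma,V)$ with
\[
\log|V|\leq4mr+C_2\,m^5s\log(2s).
\]
\end{thm}

Let $\cA$ be the algebra of $s$-tuples $a=(a_1,\ldots,a_s)$ of complex $m\times m$
matrices. Its real dimension is $\mu=2m^2s$. Put $\|a\|=\max_j\|a_j\|$, and let $*$
and $\dagger$ act coordinatewise, so that $\cU=\{g\in\cA:g^\dagger g=1\}$. A single
matrix is identified with the corresponding constant tuple. Left or right
multiplication by $a$, as a real linear map of $\cA$, has determinant
\begin{equation}\label{eq:det}
\prod_{j=1}^s|\det a_j|^{2m}.
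\end{equation}

We construct a discrete subring of $\cA$ without zero divisors and take $\Gamma$ to
be a congruence subgroup of its unitary elements. We then verify (A1) and (A2) in
turn.

\subsection{A ring without zero divisors}

We use Wedderburn's criterion \cite[\S15.1]{Pi}. Let $\Lambda/F$ be a cyclic field
extension of degree $m$ whose Galois group is generated by $\sigma$, and let
$\gamma\in F\setminus\{0\}$. The associated cyclic algebra is
$\bigoplus_{k=0}^{m-1}\Lambda W^k$, with the relations $W^m=\gamma$ and
$Wx=\sigma(x)W$. The criterion states that this is a division algebra if none of
$\gamma,\gamma^2,\ldots,\gamma^{m-1}$ is a norm from $\Lambda$ to $F$.

\begin{lem}\label{lem:ring}
There are a subring $\cO\subset\cA$ containing $1$ and a positive integer
$T\leq m^{6m}$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cO$ is the set of integer combinations of a real basis of $\cA$ whose
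elements have norm at most $T$;
\item every nonzero element of $\cO$ is invertible in $\cA$;
\item $Ta^\dagger\in\cO$ for every $a\in\cO$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The fields.} Let $\theta=2\cos\frac{2\pi}{3m}$ and
$\kappa=2\cos\frac{\pi}{2s}$. The field $\QQ(\theta)$ is cyclic of degree $m$ over
$\QQ$, and $F=\QQ(\kappa,\ii)$ is the $4s$-th cyclotomic field, of degree $2s$.
These degrees are coprime, so $\Lambda=F(\theta)$ is cyclic of degree $m$ over $F$.
Let $\sigma$ generate its Galois group, and let $\tau_1,\ldots,\tau_s$ be the
automorphisms of $\Lambda$ that fix $\theta$ and $\ii$. The $ms$ maps
$\tau_j\sigma^k$ are all the embeddings of $\Lambda$ in $\CC$ that fix $\ii$. They
commute with complex conjugation, since $\Lambda$ is abelian over $\QQ$.

Put $\gamma=(2+\ii)/(2-\ii)=(3+4\ii)/5$, and let $\mathfrak p$ be a prime of $F$
dividing $2+\ii$. As $5$ is unramified in $F$, the valuation of $\gamma$ at
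$\mathfrak p$ is $1$. The number $5$ is a primitive root modulo $9$, and hence modulo
$3m$, so it has residue degree $m$ in $\QQ(\theta)$. Its residue degree in $F$ is a
power of $2$. Therefore $\mathfrak p$ has residue degree $m$ in $\Lambda$, and the
valuation at $\mathfrak p$ of every nonzero norm from $\Lambda$ is divisible by
$m$. Thus Wedderburn's criterion applies to $\gamma$.

\emph{The ring.} Define a ring homomorphism $\iota:\Lambda\to\cA$ by
\[
\iota(x)_j=\diag\big(\tau_jx,\tau_j\sigma x,\ldots,\tau_j\sigma^{m-1}x\big).
\]
It maps a rational basis of $\Lambda$ to a real basis of the space of tuples of
diagonal matrices, and $\iota(x)^*=\iota(\bar x)$. Let $W$ be the matrix whose only
nonzero entries are $W_{k,k+1}=1$ for $0\leq k\leq m-2$ and $W_{m-1,0}=\gamma$. Then
$W^*W=1$, $W^m=\iota(\gamma)$ and $W\iota(x)=\iota(\sigma x)W$.

The ring $R=\ZZ[\ii,\theta,\kappa]$ is preserved by $\sigma$ and by complex
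conjugation. Since $(5W)^m\in\iota(R)$, the set
\[
\cO_0=\bigoplus_{k=0}^{m-1}\iota(R)(5W)^k
\]
is a ring. Its rational span is the cyclic algebra above, so its nonzero elements
are invertible.

The ring $\ZZ[\theta]$ has the integer basis consisting of $1$ and
$2\cos\frac{2\pi k}{3m}$ for $1\leq k<m$, and $\ZZ[\kappa]$ has a similar basis.
Taking products gives an integer basis of $R$ all of whose conjugates have modulus
at most $4$. Every matrix is uniquely a sum of diagonal matrices times
$1,W,\ldots,W^{m-1}$. So $\cO_0$ has an integer basis that is a real basis of $\cA$
and consists of elements of norm at most $5^m$. Finally, for $1\leq k<m$,
\[
5^m\big((5W)^k\big)^*=5^{2k-1}(3-4\ii)(5W)^{m-k}\in\cO_0 ,
\]
and hence $5^ma^*\in\cO_0$ for all $a\in\cO_0$.

\emph{The signature.} The number $\theta$ exceeds each of its other conjugates by
at least
\[
2\cos\frac{2\pi}{3m}-2\cos\frac{4\pi}{3m}=4\sin\frac\pi m\sin\frac{\pi}{3m}
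>\frac3{m^2}.
\]
So $\delta=m^2\theta-\lfloor m^2\theta\rfloor+1$ lies in $[1,2)$, and its other
conjugates lie in $[-4m^2,-1]$. Therefore $H=\iota(\delta)$ has the form $SJS$,
where $S$ is a real diagonal matrix with entries in $[1,2m]$. The positive integer
$\nu=|\prod_k\sigma^k\delta|$ is at most $(4m^2)^m$, and $\nu H^{-1}\in\iota(R)$.

Put $\cO=S\cO_0S^{-1}$ and $T=2m5^m\nu\leq m^{6m}$. Conjugation by $S$ increases
norms by a factor of at most $2m$, so (i) and (ii) hold. For $a\in\cO_0$ we have
$(SaS^{-1})^\dagger=S(H^{-1}a^*H)S^{-1}$, which gives (iii).
\end{proof}

Multiplication by a nonzero element $a$ of $\cO$ is an invertible linear map that
takes the lattice $\cO$ into itself. So \eqref{eq:det} is a positive integer, and
\begin{equation}\label{eq:norm}
\prod_{j=1}^s|\det a_j|\geq1\quad\text{and}\quad\|a\|\geq1
\qquad\text{for all }a\in\cO\setminus\{0\}.
\end{equation}

\subsection{The congruence subgroup}

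Let $q=\lceil2e^{2r/(ms)}\rceil$ and $\Gamma=\cU\cap(1+q\cO)$. This set is closed
under multiplication. If $g\in\Gamma$, then $|\det g_j|=1$ for all $j$, so
$g\cO=\cO$ by \eqref{eq:det}. Hence $g^{-1}\in\cO$ and
$g^{-1}-1=g^{-1}(1-g)\in q\cO$. Thus $\Gamma$ is a group.

\begin{lem}\label{lem:displacement}
The group $\Gamma$ satisfies \textup{(A1)}.
\end{lem}

\begin{proof}
Let $g\in\Gamma\setminus\{1\}$ and $x\in X$, and let $\rho_j$ be the distance
between $x_j$ and $g_jx_j$ in $\BB$. The matrix $g_j$ is conjugate in $U$ to a
matrix that moves $[e_0]$ a distance $\rho_j$. By \eqref{eq:singular}, every minor
of the latter matrix has modulus at most $e^{\rho_j}$. Expanding its characteristic
polynomial in principal minors gives $|\det(g_j-1)|\leq2^me^{\rho_j}$. Applying
\eqref{eq:norm} to $(g-1)/q$, we get
\[
q^{ms}\leq\prod_j|\det(g_j-1)|\leq2^{ms}\exp\Big(\sum_j\rho_j\Big).
\]
Therefore $\dist(x,gx)\geq\sum_j\rho_j\geq ms\log(q/2)\geq2r$.
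\end{proof}

\subsection{Counting the vertices}

\begin{lem}\label{lem:net}
Let $B=2m^2sT$. There is a set $V\subset\Gamma\backslash P$ that satisfies
\textup{(A2)} and has at most $(1500\,qsB^{m+6})^{\mu}$ elements.
\end{lem}

\begin{proof}
We assign a type to each $g\in\cU$, bound the number of types, and show that
elements of the same type give nearby points $\Gamma gy_0$.

Use the real and imaginary parts of the matrix entries as coordinates on $\cA$. The
basis elements in Lemma \ref{lem:ring}(i) have Euclidean length at most
$\sqrt{ms}\,T$, so the covolume of $\cO$ is at most $(\sqrt{ms}\,T)^\mu$. By
\eqref{eq:det}, the lattice $g^{-1}\cO$ has the same covolume. By Minkowski's
theorem it contains a nonzero point $b$ all of whose coordinates are at most
$\sqrt{ms}\,T$ in absolute value. Then $\|b\|\leq B$. Fix such a point for each $g$,
and put
\[
a=gb\in\cO\setminus\{0\},\qquad h=Ta^\dagger a=Tb^\dagger b\in\cO .
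\]
The elements $a$, $b$ and $h$ are invertible, and $\|h\|\leq B^3$. The numbers
$\Delta_j=|\det b_j|=|\det a_j|$ are determined by $h$. They satisfy
$\Delta_j\leq B^m$, and $\prod_j\Delta_j\geq1$ by \eqref{eq:norm}. The \emph{type}
of $g$ consists of the following data.
\begin{enumerate}
\item The element $h$. By \eqref{eq:norm}, distinct elements of $\cO$ differ by at
least $1$ in norm. A volume comparison shows that there are at most $(3B^3)^\mu$
choices.
\item The class of $a$ in $\cO/q\cO h$. By \eqref{eq:det}, once $h$ is given there
are at most $(qB^3)^\mu$ choices.
\item For each $j$, the part containing $b_j$ in a fixed partition of the matrices
of norm at most $B$ into parts of diameter at most
$\epsilon_j=\Delta_j/(100sB^{m-1})$. As $\epsilon_j\leq B$, a volume comparison
gives such a partition with at most $(5B/\epsilon_j)^{2m^2}$ parts. Once $h$ is
given, the number of choices is at most
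\[
\prod_j(500sB^m/\Delta_j)^{2m^2}\leq(500sB^m)^\mu .
\]
\end{enumerate}
In total there are at most $(1500\,qsB^{m+6})^\mu$ types.

Suppose that $g$ and $g'$ have the same type, with associated elements $a,b$ and
$a',b'$. Put $g''=a'a^{-1}$. Since $(a')^\dagger a'=a^\dagger a$, we have
$g''\in\cU$. By Lemma \ref{lem:ring}(iii), $a'-a\in q\cO h\subseteq q\cO a$. Hence
$g''\in1+q\cO$, and so $g''\in\Gamma$. Moreover,
\[
g'=a'(b')^{-1}=g''\,g\,b(b')^{-1}.
\]
In particular $b(b')^{-1}\in\cU$. Since
$\|(b'_j)^{-1}\|\leq B^{m-1}/\Delta_j$, we have
\[
\|b_j(b'_j)^{-1}-1\|\leq\|b_j-b'_j\|\,\|(b'_j)^{-1}\|\leq\frac1{100s}.
\]
By Lemma \ref{lem:geometry}(iii), the distance between $\Gamma gy_0$ and
$\Gamma g'y_0$ is at most $1/25$. The group $\cU$ is transitive on $P$, so we may
take $V$ to contain one point $\Gamma gy_0$ for each type that occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
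By Lemmas \ref{lem:displacement} and \ref{lem:net}, the pair $(\Gamma,V)$ is
$r$-admissible. We have $\log q\leq2r/(ms)+\log3$ and $\log B=O(m^2\log(2s))$.
Therefore
\[
\log|V|\leq2m^2s\left(\frac{2r}{ms}+O\big(m^3\log(2s)\big)\right)
=4mr+O\big(m^5s\log(2s)\big).\qedhere
\]
\end{proof}

\section{Upper Bound For $f_3(\ell,r)$}\label{sec:proof}

When $\ell$ is much larger than $r$, Erd\H{o}s's argument \cite{E59} suffices. We
include it because we need a version that is uniform in both parameters.

\begin{lem}\label{lem:erdos}
For all $\ell\geq2$ and $r\geq1$ we have $f_2(\ell,r)<(100\ell^2)^{2r+2}$.
\end{lem}

\begin{proof}
Consider $G_{n,p}$ with $n=(100\ell^2)^{2r+2}$ and $np=100\ell^2$. The expected
number of cycles of length at most $2r+1$ is at most $(np)^{2r+1}\leq n/100$. The
expected number of independent sets of size $n/(2\ell)$ is at most
$2^n\exp(-pn^2/(16\ell^2))<1/2$. So some outcome has at most $n/2$ such cycles and
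no such independent set. Deleting a vertex from each short cycle leaves a graph
with chromatic number greater than $\ell$ whose $r$-balls are trees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $b=\ell\log r/r$, so that $b\geq\log r\geq\log3>1$ and $\ell\leq br$. Let
$A=4e^2C_1$, and let $r_0$ be a sufficiently large absolute constant. If $b>r$ or
$r\leq r_0$, then $100\ell^2\leq b^{O(1)}$, and Lemma \ref{lem:erdos} gives the
result. We may therefore assume that $r>r_0$ and $b\leq r$. In particular
$\ell\leq r^2$.

Let $m$ be the smallest power of $3$ that is at least $A\log b$. Then
\[
A\log\log r\leq m\leq3A\log b\leq3A\log r .
\]
Let $s$ be the largest power of $2$ that is at most $r/(m^4\log r)$. Since $r$ is
large, $s\geq\log r$. Theorem \ref{thm:quotient} gives an $r$-admissible pair
$(\Gamma,V)$ with
\[
\log|V|\leq(4+C_2)mr\leq3A(4+C_2)\,r\log b .
\]
By Proposition \ref{prop:local}, all $r$-balls of $G(\Gamma,V)$ are $3$-colorable.
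It remains to show that this graph is not $\ell$-colorable.

Suppose that it is, and let $k=\lfloor s/\log r\rfloor$. Then
$1\leq k\leq D/\log r$, so $\ell^{k/D}\leq e^2$. Also $k\geq r/(4m^4\log^2r)$, and
hence
\[
2+\ell/k\leq2+4m^4b\log r\leq m^6b^2 .
\]
Theorem \ref{thm:chi} now gives
\[
m\leq e^2C_1(6\log m+2\log b)\leq6e^2C_1\log m+\frac m2 .
\]
This is false when $r_0$ is large enough, because $m\geq A\log\log r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The upper bound in \eqref{eq:diagonal} is the case $\ell=r$ of Theorem
\ref{thm:main}, and the lower bound is that of \cite{KST}. If
$\ell\geq r(\log r)^\epsilon$, then $\log r\leq(\ell/r)^{1/\epsilon}$, so
$f_c(\ell,r)<(\ell/r)^{C(1+1/\epsilon)r}$. For large $r$ we also have
$\ell/r\geq4c^2$, and \eqref{eq:bogdanov} gives
$f_c(\ell,r)\geq(\ell/(2cr))^r\geq(\ell/r)^{r/2}$.
\end{proof}

\section{Final Remarks}\label{sec:final}

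\subsection{Between two and three local colors}

The threshold $1/2$ in the definition of $G(\Gamma,V)$ can be replaced by any
smaller constant $\eta>0$, with $\eta/20$ in place of $1/25$ in (A2). Only the
constants $K$, $C_1$ and $C_2$ change. In the proof of Proposition
\ref{prop:local}, adjacent vertices then receive angles at distance at least
$\pi-\sqrt2\eta$. So for every fixed odd cycle, the graphs in Theorem
\ref{thm:main} can be chosen so that each $r$-ball has a homomorphism to that
cycle, with $C$ depending on its length.

The balls are not bipartite in general, because a closed walk that goes around a
fiber can have odd length. We do not know whether $f_2(r,r)\leq r^{o(r)}$.

\subsection{More on $f_c(r,r)$}

The factor $\log r$ in Theorem \ref{thm:main} comes from discretizing the manifold.
Each of its $2D$ real coordinates is specified with precision about $1/s$, which
costs about $s^{2D}$ vertices. This forces us to take the dimension smaller than $r$
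by a polylogarithmic factor, and to make up for the loss with the factor
$e^{\Omega(m)}$ from Theorem \ref{thm:chi}. Whether $f_c(r,r)=2^{O(r)}$ for some
fixed $c$ remains open. It would also be interesting to know whether the exponent
in \eqref{eq:theta} is $(1+o(1))r$, as \eqref{eq:bogdanov} suggests.

\end{document}
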